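# Approximating the Geometric Knapsack Problem for Convex Polygons with Arbitrary Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric knapsack problem for convex polygons, we select a most profitable subset of the given polygons and place them in a square without overlap. Each polygon may be rotated by an arbitrary angle. Merino and Wiese (ICALP 2020) gave a constant-factor approximation in quasi-polynomial time, assuming polynomially bounded input numbers. Whether a constant factor is possible in polynomial time has remained open, even for rectangles.

We answer this question with a deterministic polynomial time $(17+\epsilon)$-approximation algorithm. It needs neither resource augmentation nor a bound on the input numbers. With a larger constant ratio, we obtain a near-linear time algorithm and a dynamic algorithm with polylogarithmic query time. We also obtain a constant-factor approximation for the corresponding bin packing problem.

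Our packings resemble the *easily guessable packings* of Buchem, Deuker, and Wiese (SoCG 2024). The main new ingredient is a straightening lemma, which lets us choose the angle of each polygon without looking at any other polygon.

## 1 Introduction

Knapsack asks for a most profitable set of items that fits into a given capacity. In its two-dimensional geometric version, the capacity is a square and the items are shapes that must not overlap. Most research on this version concerns axis-parallel rectangles. However, parts cut from a sheet of metal need not be rectangles, and often nothing forces them to be parallel to the edges of the sheet.

We study the *geometric knapsack problem for convex polygons with arbitrary rotations*. The input consists of an integer $N\ge 2$ and a set $\mathcal I$ of $n$ items. Item $i$ has a profit $p_i\in\mathbb N$ and is a convex polygon $P_i$ with nonempty interior, given by its $m_i$ integral vertices in cyclic order. Let $m:=\sum_i m_i$. A *placement* of an item is its image under a rotation and a translation. We seek a subset of the items of maximum total profit, together with placements in $[0,N]^2$ whose interiors are pairwise disjoint.

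Merino and Wiese [13] gave an $O(1)$-approximation in quasi-polynomial time, and one in polynomial time for triangles. Both results assume polynomially bounded input numbers. The difficulty comes from thin polygons that are almost as long as the diagonal of the knapsack. Such a polygon can have negligible area and still fit only in a very narrow range of positions. A packing can contain such polygons at logarithmically many scales, and the general algorithm in [13] finds them by enumeration. In 2026, Kar, Khan, and Wiese [11, Section 1.2] pointed out that a polynomial time $O(1)$-approximation is still open even if all items are rectangles.

### 1.1 Our contribution

Our main result is a polynomial time $(17+\epsilon)$-approximation algorithm for arbitrary convex polygons, with all numbers encoded in binary (Theorem 10).

This algorithm enumerates a constant number of items, so its running time has a very large exponent. Without the enumeration, we obtain an $O(1)$-approximation in time $O(m+n\log(nN))+(\log (nN))^{O(1)}$ (Theorem 9). Our proof bounds its ratio by $7132$; we have not optimized the constants.

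The faster algorithm can be made dynamic (Theorem 11). An update takes logarithmic time beyond the time to read the polygon, and a query takes polylogarithmic time. Finally, we give a near-linear time $O(1)$-approximation for packing *all* polygons into a minimum number of squares (Theorem 13).

Some polygons fit only at irrational coordinates, so our running times count arithmetic operations, comparisons, and square roots. All our algorithms also run in polynomial time in the bit model, with placements given by algebraic numbers.

### 1.2 Techniques

Buchem, Deuker, and Wiese [5] introduced *easily guessable packings* for axis-parallel items. In such a packing, each box has at most one parameter that is expensive to guess, and the items are partitioned according to the boxes they may use. The expensive parameter is found by *indirect guessing*, a technique due to Heydrich and Wiese [9]. One guesses the profit that a set of items should contribute and computes the smallest parameter that achieves it. By induction, the computed parameters never exceed the true ones.

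With arbitrary rotations, every item has an angle that must be known very precisely, and the angles of neighboring items depend on each other. We remove this dependence. Draw a diagonal of the knapsack horizontally and consider a long thin polygon. Suppose that it stays at height at least $z\ge0$ above a short *central piece* of the diagonal, although its ends may cross the diagonal. Our straightening lemma shows that it can be moved so that *all* of it lies at height at least $z$.

Therefore, we can fix one angle per item in advance and stack the items in slabs parallel to the diagonal. Only the heights of the slabs remain unknown, and we find them by indirect guessing. Unlike in [5], there are polylogarithmically many such parameters. We therefore combine the profit guesses in a table, as in Sahni's algorithm for scheduling with deadlines [14].

Our classification of the items refines the distinction between easy, medium, and hard polygons in [13]. Packing the first two kinds via their bounding boxes is also an idea from that paper. The treatment of the third kind is new.

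### 1.3 Other related work

For axis-parallel rectangles, Gálvez et al. [7] gave a $(17/9+\epsilon)$-approximation. Kar, Khan, and Wiese [11] improved the ratio to $13/7+\epsilon$, and obtained $1.497+\epsilon$ when rotations by 90 degrees are allowed. There are approximation schemes for hypercubes [5] and for spheres and certain fat objects [2].

Deciding whether given convex polygons fit into a square under arbitrary rotations is $\exists\mathbb R$-complete [1]. If only translations are allowed, constant-factor approximations are known for minimizing the area of the container [3, 12].

## 2 Algorithms for convex polygons

We apply the similarity $(X,Y)\mapsto\big((X+Y)/N-1,\ (Y-X)/N\big)$. The knapsack becomes
$$K=\{(x,y): |x|+|y|\le 1\},$$
which has side length $\sqrt2$ and area $2$. Let $K^+:=K\cap\{y\ge0\}$. Every item now has area at least $1/N^2$. We discard all items that do not fit into $K$ on their own.

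For each item $i$ we fix a *diameter* $e_i$, i.e., a longest segment in $P_i$. We define:

- the *length* $\ell_i$ of $e_i$ and the *slack* $\sigma_i:=1-\ell_i/2\ge0$;
- the *thickness* $h_i\le \ell_i$, which is the extent of $P_i$ perpendicular to $e_i$;
- the *waist* $w_i$, which is the length of the chord of $P_i$ on the perpendicular bisector of $e_i$.

The projection of $P_i$ onto the line through $e_i$ is $e_i$ itself. Hence $P_i$ lies in an $\ell_i\times h_i$ rectangle, its *bounding box*. By convexity,
$$\ell_ih_i/2\le \operatorname{area}(P_i)\le \ell_ih_i \qquad\text{and}\qquad h_i/2\le w_i\le h_i. \tag{1}$$
In particular, $h_i\ge 1/(2N^2)$ and $w_i\ge1/(4N^2)$. We call item $i$

- *short* if $\ell_i\le\sqrt2$ and $\ell_ih_i\le 1/25$,
- *loose* if $\ell_i>\sqrt2$ and $h_i\le\sigma_i/10$,
- *tight* if $\ell_i>\sqrt2$ and $\sigma_i/10<h_i\le 1/2500$, and
- *bulky* otherwise.

For $v>0$, let $\lceil v\rceil_*$ be the smallest integral power of $1.001$ that is at least $v$. For $v\ge 1/(4N^2)$, let $\lfloor v\rfloor_*$ be the largest such power that is at most $v$. For $0\le v<1/(4N^2)$, set $\lfloor v\rfloor_*:=0$.

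### 2.1 Easily guessable packing of convex polygons

We summarize the geometry of an item by two numbers. Its size is the space it consumes. Its limit is the space that may already be in use when it is packed.

**Definition 1 (Size and limit).** The *size* $t_i$ and the *limit* $b_i$ of an item are defined as follows.

- If $i$ is short, then $t_i:=\lceil \ell_ih_i\rceil_*$ and $b_i:=0.81$.
- If $i$ is loose, then $t_i:=\lceil h_i\rceil_*$. In its *standard placement*, its bounding box is $[-\ell_i/2,\ell_i/2]\times[\sigma_i-h_i,\sigma_i]\subseteq K^+$.
- If $i$ is tight, then $t_i:=\lceil 3w_i\rceil_*$. Consider its placements in $K^+$ with vertical extent at most $t_i$. Its *standard placement* is one of these whose lowest point is as high as possible. If there is no such placement, we call $i$ *stuck*.

For an item with a standard placement, let $c_i\ge0$ be the $y$-coordinate of the lowest point of that placement, and set $b_i:=\lfloor 2c_i\rfloor_*$.

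The short items, the loose items, and the tight items that are not stuck form the three *classes*.

**Definition 2 (Admissible sets).** A set $S$ of items from one class is *$k$-admissible* if it can be ordered so that the predecessors of each $i\in S$ have total size at most $k\,b_i$. For $k=1$ we call $S$ *admissible*.

**Lemma 3.** Every admissible set $S$ can be packed into $K$. Given the bounding boxes, the standard placements, and an order as in Definition 2, the rigid motions of the items can be computed in time $O(|S|\log(nN))$.

*Proof.* Suppose first that the items are loose or tight. We process them in the given order and build one stack in each half of $K$, starting at the $x$-axis. When item $i$ arrives, the two stacks have total height at most $b_i$. Thus one of them has height $H\le b_i/2\le c_i$.

We slide the standard placement of $i$ down until its lowest point has height $H$. It stays in $K^+$ and now lies in the slab $H\le y\le H+t_i$. If the chosen stack is in the lower half of $K$, we also rotate the item by 180 degrees about the origin. The height of that stack becomes $H+t_i$.

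Now suppose that the items are short. Their bounding boxes have total area at most $0.81+1/25=0.85$, and $h_i\le\sqrt{\ell_ih_i}\le1/5$. To avoid sums of square roots, we round both sides of each box up to $\sqrt2$ times a power of $1.001$. The widths remain at most $\sqrt2$.

The Next-Fit-Decreasing-Height algorithm packs rectangles of width at most $W$, height at most $h$, and total area $A$ into a strip of width $W$ and height at most $h+2A/W$ [6]. With $W=\sqrt2$, this height is at most $1.001^2(0.2+0.85\sqrt2)<\sqrt2$. ∎

The packings from Lemma 3 are our analogue of easily guessable packings. The next lemma is the reason why they are profitable for tight items.

**Lemma 4 (Straightening).** Let $0<\kappa<1$, and let $P\subseteq K\cap\{y\le\kappa\}$ be a convex polygon that lies on or above the line $y=u+\mu x$. Suppose that $|\mu|\le1$ and that $z:=u-\kappa|\mu|$ lies in $[0,1]$. Then $P$ has a placement in $K\cap\{y\ge z\}$ whose vertical extent is at most $\max_{(x,y)\in P}(y-u-\mu x)$.

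*Proof.* The statement is symmetric under $x\mapsto -x$, so assume $\mu=\tan\theta$ with $0\le\theta\le\pi/4$. We apply the rigid motion
$$\begin{aligned}
x'&=x\cos\theta+y\sin\theta+(1-\kappa)\sin\theta,\\
y'&=y\cos\theta-x\sin\theta+1-\cos\theta-\kappa\sin\theta .
\end{aligned}$$
Every $(x,y)\in P$ satisfies $|x+y|\le1$, $y-x\le1$, and $y\le\kappa$. Therefore,
$$\begin{aligned}
y'+x'&=1-(1-x-y)(\cos\theta-\sin\theta)-2(\kappa-y)\sin\theta\le1,\\
y'-x'&=1-(1+x-y)\cos\theta-(1+x+y)\sin\theta\le 1 .
\end{aligned}$$
Moreover,
$$y'=(y-u-\mu x)\cos\theta+1-(1-z)\cos\theta\ \ge\ z .$$
So the image of $P$ lies in $K\cap\{y\ge z\}$. The last identity also gives the bound on the vertical extent. ∎

Note that $z$ is the minimum height of the line over $[-\kappa,\kappa]$. Outside this interval, the line and the polygon may dip below the $x$-axis.

**Lemma 5 (Structured packing).** Every set of items that can be packed into $K$ can be partitioned into at most $16$ admissible sets and one further set of at most $E:=7100$ items.

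The complete proof is in Appendix A.2. In outline, area bounds handle the bulky and the short items, and the loose items are ordered by their slack. All but two of the tight items avoid a short central piece of the diagonal. We order these outwards from the diagonal and apply Lemma 4 to each of them.

### 2.2 Computing a packing

Two items have the same *type* if they have the same class, size, and limit. There are $O(\log^2N)$ types. We order the items of each type by non-increasing profit, breaking ties by their identifiers. The following lemma is proved in Appendix A.3.

**Lemma 6 (Item data structure).** In time $O(m_i+\log N)$ we can decide whether item $i$ fits into $K$ and, if so, compute a placement and all data of Definition 1. Given these data, there is a data structure that supports each of the following operations in worst-case time $O(\log(nN))$:

- insert or delete an item;
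- return a most profitable item, overall or of a given type;
- return the rank of an item within its type;
- given a type and a number $q$, return the length and the profit of the shortest prefix of this type with profit at least $q$, or report that none exists.

Let $\epsilon\le1/2$ with $1/\epsilon\in\mathbb N$. We fix a nonempty class and a most profitable admissible set $S^*$ in it. Our goal is an admissible set of profit at least $(1-\epsilon)p(S^*)$.

Let the types of the class have sizes $t^{(1)},\dots,t^{(r)}$ and limits $b^{(1)},\dots,b^{(r)}$. We number them so that $d^{(j)}:=b^{(j)}+t^{(j)}$ is non-decreasing. A set with $\nu_j$ items of type $j$ has the *thresholds* $k_0:=0$ and $k_j:=k_{j-1}+\nu_jt^{(j)}$. For loose or tight items, $k_j$ is the total height of the slabs used by the first $j$ types.

**Lemma 7.** A set is admissible if and only if $k_j\le d^{(j)}$ for each $j$ with $\nu_j>0$. In this case, the order by type satisfies Definition 2.

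*Proof.* This is the earliest-deadline rule [10]. An order satisfies Definition 2 if and only if each item $i$, together with its predecessors, has total size at most $b_i+t_i$. If $i$ directly precedes $i'$ and $b_i+t_i\ge b_{i'}+t_{i'}$, then swapping them preserves this property. So we may sort by type. It then suffices to check the last item of each type. ∎

#### 2.2.1 Guessing basic quantities

Let $p_{\max}$ be the largest profit in the class. Every singleton is admissible, so $p_{\max}\le p(S^*)\le np_{\max}$. Among $O(\log n)$ candidates we guess a value $V$ with $V\le p(S^*)<2V$, and we set $\Delta:=\epsilon V/r$.

Let $S^*_j$ be the set of items of type $j$ in $S^*$, and let $q_j:=\lfloor p(S_j^*)/\Delta\rfloor$. Then
$$\sum_j q_j\le 2r/\epsilon\qquad\text{and}\qquad \Delta\sum_jq_j\ge p(S^*)-r\Delta\ge(1-\epsilon)p(S^*). \tag{2}$$

#### 2.2.2 Indirect guessing

Let $k_1^*,\dots,k_r^*$ be the thresholds of $S^*$. We derive substitutes for them from profit targets. For an integer $q\ge0$, let $\nu_j(q)$ be the length of the shortest prefix of type $j$ with profit at least $q\Delta$, or $\infty$ if there is none.

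If we knew $q_1,\dots,q_r$, we would take $\nu_j(q_j)$ items of each type $j$. There are too many such vectors to try them all. However, the first $j$ types affect the later ones only through the threshold $k_j$. So we keep only the smallest threshold for each total target.

Formally, set $\tilde k(0,0):=0$ and $\tilde k(0,q):=\infty$ for $q>0$. For $1\le j\le r$ and $0\le q\le2r/\epsilon$, let $\tilde k(j,q)$ be the minimum of
$$\tilde k(j-1,q-q')+\nu_j(q')\,t^{(j)} \tag{3}$$
over all $q'\in\{0,\dots,q\}$ for which $q'=0$ or the value (3) is at most $d^{(j)}$. By Lemma 7, every finite entry $\tilde k(r,q)$ yields an admissible set of profit at least $q\Delta$. This set consists of one prefix of each type.

**Lemma 8.** For each $j$ we have $\tilde k(j,q_1+\dots+q_j)\le k_j^*$.

*Proof.* We use induction on $j$ and choose $q'=q_j$. Since $p(S_j^*)\ge q_j\Delta$, we have $\nu_j(q_j)\le|S_j^*|$. Hence (3) is at most $k^*_{j-1}+|S_j^*|t^{(j)}=k_j^*$. If $q_j>0$, then $S_j^*\neq\emptyset$, and Lemma 7 gives $k_j^*\le d^{(j)}$. Thus this choice of $q'$ is allowed. ∎

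We take the largest $q$ for which $\tilde k(r,q)$ is finite. By Lemma 8 and (2), its set has profit at least $(1-\epsilon)p(S^*)$.

One table requires $O(r^2/\epsilon)$ queries to the data structure and $O(r^3/\epsilon^2)$ further operations. We try all three classes and all candidates for $V$, and let $S$ be the best set found. Its profit and its prefix lengths are computed in time $(\log(nN)/\epsilon)^{O(1)}$.

Let $\mathrm{OPT}$ be the optimal profit, and let $\mathrm{OPT}_E$ be the optimal profit of a packing with at most $E$ items. Lemma 5 gives
$$\mathrm{OPT}\le \mathrm{OPT}_E+\frac{16}{1-\epsilon}\,p(S). \tag{4}$$

**Theorem 9.** The geometric knapsack problem for convex polygons with arbitrary rotations has a deterministic $O(1)$-approximation algorithm with running time $O(m+n\log(nN))+(\log(nN))^{O(1)}$.

*Proof.* We insert all items into the data structure and compute $S$ for $\epsilon=1/2$. We return the better of $S$, packed by Lemma 3, and a most profitable single item. By (4), the ratio is at most $E+32$. ∎

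**Theorem 10.** For every $\epsilon>0$, the geometric knapsack problem for convex polygons with arbitrary rotations has a deterministic $(17+\epsilon)$-approximation algorithm whose running time is polynomial in the input length and $1/\epsilon$.

*Proof.* We compute $\mathrm{OPT}_E$ exactly by testing every set of at most $E$ items. We use the following fact [4, Chapter 13]. Consider a system of polynomial equations and inequalities with rational coefficients, bounded degree, and a bounded number of real variables. Then its feasibility can be decided, and an algebraic solution computed, in polynomial time.

For each item we introduce four variables: its translation, and the cosine and sine of its angle. The squares of the last two must sum to one. For each pair of items we introduce three variables that describe a line with a unit normal. We require that all vertices lie in $K$ and that each line weakly separates the vertices of its two items. Two convex polygons have disjoint interiors if and only if such a line exists. So the system is feasible if and only if the set can be packed.

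We return the better of $S$ and the best packing found in this way. By (4), the ratio is at most $1+16/(1-\epsilon)\le17+32\epsilon$. Rescaling $\epsilon$ completes the proof. ∎

### 2.3 Dynamic algorithm

The algorithm of Theorem 9 accesses the items only through the data structure. Hence it can maintain a solution $\mathrm{ALG}$ implicitly, in the same sense as in [5]: all answers between two consecutive updates refer to one solution.

**Theorem 11.** There is a deterministic dynamic algorithm that maintains an $O(1)$-approximate solution $\mathrm{ALG}$ with the following worst-case bounds:

1. inserting item $i$ takes time $O(m_i+\log(nN))$, and deleting an item takes time $O(\log(nN))$;
2. reporting the profit of $\mathrm{ALG}$, or whether a given item belongs to it, takes time $(\log(nN))^{O(1)}$;
3. reporting the items of $\mathrm{ALG}$ and their rigid motions takes time $O(|\mathrm{ALG}|\log(nN))+(\log(nN))^{O(1)}$.

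*Proof.* Updates are handled by Lemma 6. For a query, we compute the profit and the prefix lengths of $S$ and compare $S$ with the best single item. If $S$ wins, an item belongs to $\mathrm{ALG}$ exactly if its rank is at most the prefix length of its type. To report the packing, we list the prefixes in the order of their types and apply Lemma 3. All ties are broken by fixed rules, so the answers are consistent. ∎

## 3 Algorithm for bin packing

Now suppose that every item fits into $K$ and that all items must be packed into as few copies of $K$ as possible. By Lemmas 3 and 5, it suffices to partition each class into few admissible sets. This is machine minimization with a common release time, for which constant-factor approximations are known [16]. We include a short argument to establish the running time.

**Lemma 12.** Suppose that a class can be partitioned into $k$ admissible sets. Then in time $O(n\log n)$, without knowing $k$, we can partition it into at most $5k$ admissible sets.

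*Proof.* First consider the items with $t_i>2b_i$, and give each of them the interval $[b_i,t_i)$. Two such items in one admissible set have disjoint intervals, because the limit of the later item is at least the size of the earlier one. Thus optimal interval coloring splits these items into at most $k$ groups with pairwise disjoint intervals.

Number the items of one group from left to right. Then $t_j\le b_{j+1}<t_{j+1}/2$, and hence $t_1+\dots+t_{j-2}<t_{j-1}\le b_j$. So the odd-numbered items form an admissible set, and so do the even-numbered ones. This gives at most $2k$ sets.

We process the other items by non-decreasing $d_i:=b_i+t_i$; note that $d_i\le3b_i$. We append item $i$ to a set of smallest total size if this size is at most $b_i$. Otherwise we open a new set.

Suppose that $i$ opens a new set when $a\ge1$ sets exist. Then the earlier items have total size more than $ab_i\ge ad_i/3$. In any admissible set, the items $i'$ with $d_{i'}\le d_i$ have total size at most $d_i$. Hence $a<3k$, and we use at most $3k$ sets. ∎

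**Theorem 13.** Bin packing of convex polygons into squares with arbitrary rotations has a deterministic $O(1)$-approximation algorithm with running time $O(m+n\log(nN))$.

*Proof.* Let $B$ be the optimal number of bins, and apply Lemma 5 to each of them. There are at most $EB$ bulky or stuck items, and each of them gets its own bin. Since singletons are admissible, each class can be partitioned into at most $(16+E)B$ admissible sets. We apply Lemma 12 to each class and pack each resulting set by Lemma 3. ∎

## A Details of Section 2

### A.1 Preliminaries

We call a segment *flat* if its horizontal extent is at least its vertical extent, and *steep* otherwise.

**Lemma 14.** Let $0\le\sigma\le1/5$. Consider a flat segment in $K$ of length $2(1-\sigma)$, with endpoints $(x_1,y_1)$ and $(x_2,y_2)$, where $x_1<x_2$. Let $D:=2-(x_2-x_1)$. Then
$$D\le2.4\sigma,\qquad |y_1|+|y_2|\le D,\qquad x_1\le-1+D,\qquad x_2\ge1-D .$$
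Moreover, the slope of the segment and its height at $x=0$ have absolute value at most $1.6\sigma$.

*Proof.* We have $x_2-x_1\le|x_1|+|x_2|\le2-|y_1|-|y_2|$, which is the second inequality. The third and fourth follow from $x_2\le1$ and $x_1\ge-1$.

Since the segment is flat, $x_2-x_1\ge1.6/\sqrt2>1$, so $0\le D<1$. The function $\psi(v):=(2-v)^2+v^2$ is strictly decreasing on $[0,1]$, and $4(1-\sigma)^2\le\psi(D)$. On the other hand,
$$\psi(2.4\sigma)-4(1-\sigma)^2=-1.6\sigma+7.52\sigma^2\le0 .$$
Hence $D\le2.4\sigma\le0.48$.

The slope is $(y_2-y_1)/(2-D)$, and the height at $x=0$ is $(x_2y_1-x_1y_2)/(2-D)$. Both have absolute value at most $D/(2-D)\le 2.4\sigma/1.52\le1.6\sigma$. ∎

For the rest of Sections A.1 and A.2, we fix a packing and identify $P_i$ and $e_i$ with their placed copies.

By Lemma 14, a flat diameter with slack at most $1/5$ spans the range $-0.52\le x\le0.52$ and lies in $|y|\le0.48$. For a steep one, the same holds with the coordinates exchanged. Two such diameters, one flat and one steep, would cross transversally at a point interior to both. No line could then separate their polygons. Thus, after rotating the packing by 90 degrees if necessary, **every diameter with slack at most $1/5$ is flat**.

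### A.2 Structured packing

**Lemma 15.** The loose items of the packing form a $7$-admissible set.

*Proof.* Every loose item has slack less than $1-1/\sqrt2<0.3$. We claim that for all $s\in[0,0.3]$,
$$\sum_{i\text{ loose},\ \sigma_i\le s}h_i\le12.5\,s. \tag{5}$$

If $s\ge1/5$, each item in the sum has area at least $(1-s)h_i$ by (1). So the sum is at most $2/(1-s)$. This is at most $12.5s$ because $s(1-s)\ge0.16$.

Now let $s<1/5$, and consider an item $i$ in the sum. Let $v$ be a vertex of $P_i$ farthest above the line through $e_i$, at distance $h^+\ge0$. Join $v$ to an endpoint of $e_i$ on the opposite side of the $y$-axis. This endpoint has $|x|\ge0.52$, while $v$ has $|x|\le1$. Hence the joining segment meets the $y$-axis at least $(0.52/1.52)h^+\ge h^+/3$ above $e_i$. The same argument applies below $e_i$. So $P_i$ meets the $y$-axis in a chord of length at least $h_i/3$.

Since $e_i$ is flat, this chord has length at most $\sqrt2h_i\le0.15s$. By Lemma 14, it lies in $|y|\le1.75s$. The chords of different items have disjoint relative interiors. Thus the sum is at most $3\cdot3.5s=10.5s$, which proves (5).

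Order the loose items by non-decreasing slack. By (5), the predecessors of $i$ have total size at most $1.001\cdot12.5\sigma_i$. Since $c_i=\sigma_i-h_i\ge0.9\sigma_i\ge9h_i$, the limit of $i$ is not rounded to zero. Therefore,
$$7b_i\ge12.6\sigma_i/1.001\ge1.001\cdot12.5\sigma_i. \qquad ∎$$

**Lemma 16.** After removing at most two items, the tight items of the packing can be partitioned into two $2$-admissible sets.

*Proof.* Let $\kappa:=1/100$ and $\Gamma:=[-\kappa,\kappa]\times\{0\}$.

A tight item has $\sigma_i<10h_i\le1/250$, so Lemma 14 applies to its diameter with $D\le24h_i<\kappa$. Every point of $P_i$ is within distance $h_i$ of $e_i$. Hence $P_i$ lies in $|y|\le25h_i\le\kappa$. Its projection $J_i$ onto the $x$-axis satisfies $[-0.99,0.99]\subseteq J_i\subseteq[-1,1]$.

Write $P_i=\{(x,y):x\in J_i,\ g_i(x)\le y\le f_i(x)\}$, where $g_i$ is convex and $f_i$ is concave. Let $e_i(x)$ denote the height of the diameter at $x$. Let $w_i^+$ and $w_i^-$ be the parts of the waist above and below $e_i$, so $w_i=w_i^++w_i^-$.

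*Step 1: near the center, vertical chords are about as long as the waist.* We claim that for all $|x|\le\kappa$,
$$0.97w_i^+\le f_i(x)-e_i(x)\le1.03w_i^+,\qquad 0.97w_i^-\le e_i(x)-g_i(x)\le1.03w_i^-. \tag{6}$$

For $s\in[-\ell_i/2,\ell_i/2]$, let $F(s)$ be the extent of $P_i$ above $e_i$, measured perpendicularly to $e_i$ at signed distance $s$ from its midpoint. The function $F$ is concave and nonnegative, and $F(0)=w_i^+$. Hence $|F(s)-w_i^+|\le(2|s|/\ell_i)\,w_i^+$.

Both coordinates of the midpoint of $e_i$ have absolute value at most $\kappa/2$. So the boundary point $(x,f_i(x))$ is within distance $1.5\sqrt2\kappa$ of the midpoint. Since $\ell_i/2\ge0.996$, its position $s$ along $e_i$ satisfies $2|s|/\ell_i\le0.022$.

Finally, $f_i(x)-e_i(x)=F(s)/\cos\varphi$, where $\varphi$ is the angle of $e_i$. Lemma 14 gives $|\tan\varphi|\le1.6/250$, so $\cos\varphi\ge0.9999$. This proves the first half of (6). The second half is symmetric.

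In particular, all these chords have positive length. The items have disjoint interiors, so they are linearly ordered over $[-\kappa,\kappa]$: if $i$ is below $j$, then $f_i\le g_j$ on this entire interval.

*Step 2: at most two tight items meet $\Gamma$.* Suppose that three do, and let $i$ be the middle one. Let the upper one contain $(x',0)\in\Gamma$ and the lower one contain $(x'',0)\in\Gamma$. Then $f_i(x')\le0\le g_i(x'')$. By (6), (1), and the tightness of $i$,
$$e_i(x'')-e_i(x')\ge0.97w_i\ge0.485h_i>0.0485\sigma_i .$$
By Lemma 14, the left-hand side is at most $2\kappa\cdot1.6\sigma_i=0.032\sigma_i$. This is a contradiction.

We remove the tight items that meet $\Gamma$. Within the strip $|x|\le\kappa$, each remaining one lies entirely above or entirely below $\Gamma$. It suffices to show that those above form a $2$-admissible set. For those below, rotate the packing by 180 degrees.

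Number the tight items above $\Gamma$ as $1,2,\dots$ from bottom to top, and let $z_j:=\min_{|x|\le\kappa}g_j(x)>0$. On $[-\kappa,\kappa]$ we have $g_{j+1}\ge f_j\ge g_j+0.97w_j$ by (6). Therefore,
$$z_j\ge0.97\sum_{i<j}w_i. \tag{7}$$

*Step 3: item $j$ is not stuck, and $c_j\ge z_j$.* Let $x_0\in[-\kappa,\kappa]$ satisfy $g_j(x_0)=z_j$. We choose a supporting line $L(x)=u+\mu x$ of $g_j$ at $x_0$ as follows.

- If $|x_0|<\kappa$, take $\mu=0$.
- If $x_0=-\kappa$, let $\mu\ge0$ be the right derivative of $g_j$ at $x_0$.
- If $x_0=\kappa$, let $\mu\le0$ be the left derivative of $g_j$ at $x_0$.

In each case, $P_j$ lies on or above $L$, and $u-\kappa|\mu|=z_j$. Since $u\le g_j(0)\le\kappa$ and $z_j>0$, we have $|\mu|<1$. Lemma 4 now yields a placement of $P_j$ in $K\cap\{y\ge z_j\}$ with vertical extent at most $\max_{J_j}(f_j-L)$.

The function $f_j-L$ is concave and nonnegative on $J_j$. By (6), its value at $x_0$ is at most $1.03w_j$. For $x\in J_j$ with $x\ge x_0$, concavity on $[-0.99,x]$ gives
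$$(f_j-L)(x)\le\frac{x+0.99}{x_0+0.99}\,(f_j-L)(x_0)\le\frac{1.99}{0.98}\cdot1.03\,w_j<3w_j\le t_j .$$
The case $x\le x_0$ is symmetric. So this placement is one of those considered in Definition 1, and $c_j\ge z_j$.

*Step 4: admissibility.* The first item has no predecessors. For $j\ge2$, inequality (7) gives $2c_j\ge1.94w_1\ge1/(4N^2)$. Hence $b_j\ge2z_j/1.001$, and
$$\sum_{i<j}t_i\le3.003\sum_{i<j}w_i\le3.1\,z_j\le2b_j. \qquad ∎$$

*Proof of Lemma 5.* Every $k$-admissible set can be split into $k$ admissible sets by list scheduling [8]. Indeed, process its items in order, and append each item $i$ to whichever of $k$ sets currently has the smallest total size. The predecessors of $i$ have total size at most $kb_i$, so the chosen set has total size at most $b_i$.

By (1), the short items have total size at most $1.001\cdot2\cdot\operatorname{area}(K)=4.004\le5\cdot0.81$. Thus they form a $5$-admissible set. Together with Lemmas 15 and 16, this gives $5+7+2\cdot2=16$ admissible sets.

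There remain at most two tight items and the bulky items. By (1), each bulky item has area more than $1/(2500\sqrt2)$. So there are at most $7071$ bulky items, and fewer than $E$ items remain in total. ∎

### A.3 Item data structure

*Proof of Lemma 6.* A diameter of a convex polygon can be found in linear time by rotating calipers [15]. A scan of the boundary then gives the bounding box and the waist.

Describe a rotation by a point $(C,S)$ on the unit circle. Consider the extreme vertices of the rotated polygon in the six directions $(\pm1,\pm1)$ and $(0,\pm1)$. As the angle makes one full turn, each of them moves once around the polygon. Merging these six sequences splits the circle, in time $O(m_i)$, into $O(m_i)$ arcs on which all six vertices are fixed. On each arc, the maxima and minima of $x+y$, $y-x$, and $y$ over the rotated polygon are linear functions of $(C,S)$ with rational coefficients.

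A rotated polygon has a translate in $K$ if and only if the ranges of $x+y$ and of $y-x$ both have length at most $2$. Among its translates in $\{|x|+y\le1\}$, the highest one has its lowest point at height
$$1-\tfrac12\big(\max(x+y)+\max(y-x)\big)+\min y .$$
To find the standard placement of a tight item, we maximize this expression subject to $\max y-\min y\le t_i$. The item is stuck if and only if this constraint is infeasible or the maximum is negative.

On each arc, both tasks amount to optimizing a linear function over the unit circle under $O(1)$ linear constraints with rational coefficients. This takes $O(1)$ operations and produces algebraic numbers of constant degree. Rounding to a power of $1.001$ takes $O(\log N)$ operations. The resulting sizes and limits are rationals with $O(\log N)$ bits. Outside the test in Theorem 10, no computation combines irrational data of different items. Hence the bit complexity is polynomial as well.

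Finally, we store each type in a balanced search tree ordered by profit, in which each node records the number and the total profit of the items in its subtree. One more such tree stores all items. Each required operation takes logarithmic worst-case time in these trees. ∎
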